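# Optimal trading in the fractional Black–Scholes model is not of local time type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an investor with exponential utility who trades a geometric fractional Brownian motion with Hurst parameter $H\ne\frac12$ under proportional transaction costs. Czichowsky and Schachermayer conjectured that her optimal strategy is continuous and of local time type, as in the Black–Scholes model. We prove two theorems on this question.

The first bounds the packing dimension of the set of trading times by $H/2$. The second shows that the trading volume is singular with respect to the local time of every Itô process with locally bounded coefficients. In this sense the conjecture is false for every $H\neq\frac12$.

## 1 Introduction

Optimal investment under proportional transaction costs is well understood in the Black–Scholes model ([TKA88], [DN90], [SS94]). The investor keeps her portfolio in a no-trade region and intervenes only at its boundary. After an initial adjustment, her cumulative purchases and sales are the local times of a reflected diffusion. They are Hölder continuous of every order below $\frac12$, and they grow on a set of dimension $\frac12$.

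Let us now replace Brownian motion by a fractional Brownian motion $B^H$. The stock is bought at the price
$$S_t=\exp(\mu t+\sigma B^H_t),\qquad 0\le t\le T,\qquad H\in(0,1)\setminus\{\tfrac12\},$$
and sold at $(1-\lambda)S_t$, where $\mu\in\mathbb R$, $\sigma>0$ and $0<\lambda<1$. The costs remove the arbitrage opportunities of this model [G06]. C. Czichowsky and W. Schachermayer [CS17] proved that an investor with utility $U(x)=-e^{-x}$ has an optimal strategy. They also found a *shadow price* $\widehat S$: an Itô process with values in $[(1-\lambda)S,S]$ for which the same strategy is optimal without costs.

**Definition 1.1.** Let $\varphi$ be the optimal holding in stock, with Jordan decomposition $\varphi^\uparrow-\varphi^\downarrow$. We write $\Sigma^+$ and $\Sigma^-$ for the closed supports of $d\varphi^\uparrow$ and $d\varphi^\downarrow$. The set of *trading times* is $\Sigma=\Sigma^+\cup\Sigma^-$.

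The introduction of [CS17] asks whether the classical picture survives, and describes the question as completely open.

**Conjecture 1.2** ([CS17], informal). The shadow price touches the bid and ask prices on a Cantor-like set, and $\varphi$ is continuous on $(0,T)$ and of local time type.

We first review what is known. Shadow prices for utilities on the positive half-line were obtained in [CPSY18], using R. Peyre's two-way crossing theorem [P17]. That paper leaves the description of the optimal strategy to future research. In the abstract of a seminar talk [P], Peyre reports on joint work with Czichowsky and Schachermayer about long-run logarithmic utility, according to which the fractional case departs from the local time picture. We know of no published proof, and of no published bound on the size of $\Sigma$.

Our starting point is the idea behind the super-replication theorem under transaction costs ([S14, Lemma 3.1], following [CS06]): a price system lying strictly inside the bid-ask spread gives an a priori bound on the volume of trade. In [S14] this bound yields compactness. We make it conditional and quantitative, and use it to compare the optimiser with its image under a Cameron–Martin shift.

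Here are the two results. The precise setting is given in Section 2.

**Theorem 1.3** (dimension). *Almost surely, $\Sigma$ has packing dimension, and hence Hausdorff dimension, at most $H/2$. The same bound holds for*
$$\{t\in(0,T):\ \widehat S_t\in\{(1-\lambda)S_t,\,S_t\},\ \varphi_{t-}\ne0\}.$$

**Theorem 1.4** (no local time). *With positive probability, $\Sigma$ meets $(0,T)$. Almost surely, the following assertions hold.*

*(i) If $L$ is non-decreasing and locally Hölder continuous on $(0,T)$ of some order $\gamma>H/2$, then $dL(\Sigma\cap(0,T))=0$.*

*(ii) On $(0,T)$, the measure $|d\varphi|$ is singular with respect to the local time of every Itô process with locally bounded coefficients. It is also singular with respect to the Skorokhod regulator of every path that is Hölder continuous of an order greater than $H/2$.*

*(iii) On no open interval which meets $\Sigma\cap(0,T)$ is $\varphi$ Hölder continuous of an order greater than $H/2$.*

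The phrase "of local time type" is not defined in [CS17], which refers to the Black–Scholes case. Theorem 1.4 refutes the conjecture in that meaning. It also excludes reflection at boundaries as regular as $B^H$ itself. The change at $H=\frac12$ is abrupt, since for nearby $H$ the dimension is at most about $\frac14$. We do not decide whether $\varphi$ has jumps, whether the touching set has isolated points, or whether $H/2$ is sharp.

Where does $H/2$ come from? Heuristically, for $H\ne\frac12$ a bounded shift of the past noise produces a *foreseeable* dip of the price, of depth $h^H$ and length $h$. An investor who is about to buy responds by buying an additional amount $m$. She stops when $mp\approx h^H$, where $p$ is the risk she carries until her next purchase. So $m$ or $p$ is at least $h^{H/2}$. The total volume and the total risk are finite, so this can happen in only about $h^{-H/2}$ intervals of length $h$.

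## 2 Definitions and Notations

We work on the canonical space of a two-sided Brownian motion $W$, with its augmented filtration $(\mathcal F_t)$. Put $\alpha=H-\frac12$. We use the Mandelbrot–Van Ness representation
$$\sigma B^H_t=\int_{-\infty}^t\big(k(t-u)-k(-u)\big)\,dW_u,\qquad k(s)=k_0s^\alpha 1_{\{s>0\}},\quad k_0>0 .$$
All local martingales on $[0,T]$ are continuous. We write $E^Q_t$ for $E_Q[\,\cdot\,|\mathcal F_t]$, and $\mathcal H_t(Q|P)$ for the relative entropy of the conditional laws given $\mathcal F_t$.

A strategy is a predictable finite variation process $(\varphi^0,\varphi)$ of holdings in bond and stock. It starts at $(0,0)$, ends with $\varphi_T=0$, and satisfies
$$d\varphi^0\le-S\,d\varphi^\uparrow+(1-\lambda)S\,d\varphi^\downarrow .$$
It is admissible if its liquidation value is bounded from below. Other initial capitals and risk aversions reduce to ours by translation and scaling.

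**Theorem 2.1** ([CS17], Theorems 3.1 and 4.1, Proposition 3.2). *For every $\lambda\in(0,1)$ there are an optimal strategy with terminal wealth $X=\varphi^0_T$, a measure $Q\sim P$ of finite entropy, and a local $Q$-martingale $\widehat S$ with values in $[(1-\lambda)S,S]$, such that*
$$dQ/dP=\mathrm{const}\cdot e^{-X},\qquad E_Q[X]=0 .$$
*There are admissible strategies which a.s. converge to the optimal one at all times, and whose terminal wealths satisfy $e^{-X^n}\to e^{-X}$ in $L^1(P)$.*

We fix any such objects. As $S$ is continuous, we may and do pass to the right-continuous version of $(\varphi^0,\varphi)$, with value $(0,0)$ at time $0-$. Let $Z$ be the density process of $Q$, and put
$$V=\varphi^0+\varphi\widehat S,\qquad e_t=\mathcal H_t(Q|P),\qquad N=\varphi^\uparrow+\varphi^\downarrow .$$

**Definition 2.2.** A *price system for a positive process $S^*$ at time $t$* is a pair $(\widetilde Q,\widetilde S)$ such that $\widetilde Q\sim P$, $\mathcal H_t(\widetilde Q|P)<\infty$ a.s., and $\widetilde S$ is a local $\widetilde Q$-martingale on $[t,T]$ with values in $[(1-\lambda)S^*,S^*]$. Its *excess* is
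$$\mathcal B_s=\mathcal H_s(\widetilde Q|P)-e_s+\varphi_s(\widetilde S_s-\widehat S_s),\qquad t\le s\le T.$$

The next lemma is the usual entropy duality (compare [D+02]) in conditional form.

**Lemma 2.3.** *The process $V=\int\varphi\,d\widehat S$ is a $Q$-martingale, $d\varphi^0=-\widehat S\,d\varphi$, and*
$$\Sigma^+\subseteq\{\widehat S=S\},\qquad \Sigma^-\subseteq\{\widehat S=(1-\lambda)S\},\qquad \log Z=\mathrm{const}-V-e.\tag{2.1}$$
*Every price system for $S$ at time $t$ satisfies $\mathcal B_t\ge\mathcal H_t(\widetilde Q|Q)\geq0$.*

*Proof.* An admissible strategy valued at $\widetilde S$ is an optional strong $\widetilde Q$-supermartingale [S13, Proposition 1.6]. Let $D$ be the conditional density of $\widetilde Q$ given $\mathcal F_t$. Since $DX^n+e^{-X^n}+D\log D\ge0$, Fatou's lemma gives
$$E^{\widetilde Q}_t[X]\le\varphi^0_t+\varphi_t\widetilde S_t .\tag{2.2}$$
This holds first for the predictable version of the strategy. Applying it at times $s\downarrow t$ gives it for the right-continuous version.

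Take $(\widetilde Q,\widetilde S)=(Q,\widehat S)$. The process $V$ is $\int\varphi\,d\widehat S$ minus an increasing process, and by (2.2) it dominates the martingale $E^Q_t[X]$. Since $E_Q[X]=0$, the increasing process vanishes and $V_t=E^Q_t[X]$. This proves the first assertions. Finally,
$$\mathcal H_t(\widetilde Q|Q)=\mathcal H_t(\widetilde Q|P)+E^{\widetilde Q}_t[X]-V_t-e_t\le\mathcal B_t.\qquad\blacksquare$$

For $\psi\in L^2[0,T]$, let $\Theta_\psi$ be the shift $W\mapsto W+\int_0^\cdot\psi$ on $[0,T]$. Then
$$S\circ\Theta_\psi=Se^{K\psi},\qquad K\psi(s)=\int_0^sk(s-u)\psi(u)\,du .$$
Let $P^\psi$ be the measure under which $\Theta_\psi$ has law $P$. Its density is $\exp(-\int\psi\,dW-\frac12\|\psi\|_2^2)$. Relative entropy is half the expected energy of the Girsanov drift [F85]. Hence
$$\Big|\sqrt{2\mathcal H_t(\widetilde Q|P^\psi)}-\sqrt{2\mathcal H_t(\widetilde Q|P)}\Big|\le\|\psi\|_{L^2[t,T]},\tag{2.3}$$
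$$E^{\widetilde Q}_t\Big[\Big(\int_t^T\psi\,dW\Big)^2\Big]\le2\|\psi\|_2^2\big(1+2\mathcal H_t(\widetilde Q|P)\big).\tag{2.4}$$

The operator $K$ is a multiple of the fractional integral $I^{H+1/2}$. So a function $g\in C^2$ which vanishes on $[0,t]$, for some $t>0$, can be written as
$$g=K\psi,\qquad\psi=\mathrm{const}\cdot I^{3/2-H}g'',\qquad \psi=0\text{ on }[0,t],\qquad\|\psi\|_2\le C\|g''\|_\infty .\tag{2.5}$$
We fix a smooth $b:\mathbb R\to[0,1]$ with $b=0$ on $(-\infty,\frac12]$ and $b=1$ on $[1,\infty)$.

We localise by means of the forward curve $f_t(s)=E^P_t[\log S_s]$, $0\le s\le T$. With $\gamma_0=\frac14(H\wedge\frac12)$, put
$$\Gamma_t=\sup_{u\le t}\|f_u\|_{C^{\gamma_0}[0,T]},\qquad\kappa_R=\inf\{t:\Gamma_t\ge R\}\wedge T .$$
By Proposition 6.1 below, $\Gamma$ is finite and continuous. Note that $f_t=\log S$ on $[0,t]$.

The constants $c,C>0$ may change from line to line. They depend only on the model and on the parameters $R$, $n$, $\varepsilon$ below.

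## 3 A priori bounds

The first two lemmas exploit the room inside the spread, in the manner of [S14, Lemma 3.1].

**Lemma 3.1.** *Almost surely, $e_t+|\varphi_t|\le C$ for all $t$ with $\Gamma_t\le R$.*

*Proof.* Put $\delta=-\log(1-\lambda)$ and $Y_s(W)=\int_0^sk(s-u)\,dW_u$. Apply Theorem 2.1 with costs $1-e^{-\delta/4}$ and condition on $\mathcal F_0$. We obtain a continuous function $f^\circ$ with $f^\circ(0)=0$, a law $Q^\circ$ equivalent to one-sided Wiener measure and of finite entropy, and a local $Q^\circ$-martingale $S^\circ$ with
$$\log S^\circ-f^\circ-Y\in[-\delta/4,0].$$

Fix $t<T$ and work on $\{\Gamma_t\le R\}$. By the Arzelà–Ascoli theorem, the function
$$s\mapsto f_t(t+s)-f_t(t)-f^\circ(s),\qquad 0\le s\le T-t,$$
is within $\delta/8$ of one of finitely many smooth functions vanishing near $0$. This finite family depends only on $R$. Choose such a function $\mathcal F_t$-measurably and write it as $K\psi$.

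Let $\widetilde W_s=W_{t+s}-W_t+\int_0^s\psi$. Let $\widetilde Q$ give $\widetilde W$ the conditional law $Q^\circ$, and put
$$\widetilde S_{t+s}=e^{-3\delta/8}S_t\,S^\circ_s(\widetilde W).$$
Then $\log\widetilde S-\log S\in[-3\delta/4,-\delta/4]$. So we have a price system for $S$, and $\mathcal H_t(\widetilde Q|P)\le C$ by (2.3). Moreover $\widetilde S_t=c_0S_t$ for a constant $c_0\in(1-\lambda,1)$. Lemma 2.3 yields
$$e_t+\varphi_t(\widehat S_t-c_0S_t)\le C .\tag{3.1}$$
Using rational $t$, the bound $R+1$ and right-continuity, we get (3.1) simultaneously for all $t$ with $\Gamma_t\le R$.

By (2.1), this gives $\varphi_t\le C$ for $t\in\Sigma^+$ and $\varphi_t\ge-C$ for $t\in\Sigma^-$. The position does not increase after the last point of $\Sigma^+\cap[0,t]$, and does not decrease after the last point of $\Sigma^-\cap[0,t]$. Hence $|\varphi_t|\le C$, and (3.1) then bounds $e_t$. ∎

**Lemma 3.2.** *For $s\le u$ with $\Gamma_u\le R$,*
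$$c(N_u-N_s)-C\le\log(Z_u/Z_s)\le C(N_u-N_s)+C .\tag{3.2}$$
*With $\kappa=\kappa_{R+1}$, we have on $\{\Gamma_t\le R\}$, for $0<r\le1$ and every $n$,*
$$E^Q_t\big[e^{c(N_\kappa-N_t)}\big]\le C,\qquad Q\big[\kappa<(t+r)\wedge T\,\big|\,\mathcal F_t\big]\le Cr^n .\tag{3.3}$$

*Proof.* On $[0,u]$ choose, path by path, a function $\bar S$ with $\|\bar S\|_{C^1}\le C$ and $(1-\lambda)S+c\le\bar S\le S-c$. Then
$$-C\,dN\le d\varphi^0\le-\bar S\,d\varphi-c\,dN .$$
Integration by parts and Lemma 3.1 show that $\int_{(s,u]}\bar S\,d\varphi$ is bounded. Now (3.2) follows from (2.1) and Lemma 3.1.

For stopping times $t\le\tau\le\kappa$ we have $E^Q_\tau[\log(Z_\kappa/Z_\tau)]\le e_\tau\le C$. Therefore $E^Q_\tau[N_\kappa-N_\tau]\le C$. The jumps of $N$ are bounded up to time $\kappa$, so the energy inequalities [DM82, VI.105–107] give the first estimate in (3.3).

Together with (3.2), this yields
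$$E^P_t[(Z_\kappa/Z_t)^{1+c}]=E^Q_t[(Z_\kappa/Z_t)^{c}]\le C$$
for a small $c>0$. The second estimate follows from Hölder's inequality and Proposition 6.1. ∎

We come to the main result of this section. It says that a price system of small excess starts close to $\widehat S$, even if it belongs to a slightly perturbed price.

**Proposition 3.3.** *There is $\eta_0=\eta_0(R)>0$ with the following property. Let $t<T$ and $0<r\le1$. Let $g$ be a deterministic continuous function on $[t,T]$ with $\|g\|_\infty\le\eta_0$ and $g(s)=0$ for $s\ge t+r$. Let $(\widetilde Q,\widetilde S)$ be a price system for $Se^g$ at time $t$. Then, on $\{\Gamma_t\le R,\ \mathcal H_t(\widetilde Q|P)\le R\}$,*
$$c\,r^4\varphi_t^2(\widetilde S_t-\widehat S_t)^2\le\mathcal B_t+C(\|g\|_\infty+r^n).$$

*Proof.* All laws and expectations are conditional on $\mathcal F_t$. Put
$$t_1=(t+r)\wedge T,\qquad\zeta=t_1\wedge\kappa_{R+1},\qquad A=\{\zeta<t_1\}.$$
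Let $d$ denote the Hellinger distance, that is, the $L^2(P)$-distance between square roots of densities. Recall that $d^2\le\mathcal H_t$.

*Step 1.* We claim that, for $\|g\|_\infty\le2\eta_0$ and any price system for $Se^g$,
$$\tfrac14d(\widetilde Q,Q)^2\le\mathcal B_t-E^Q_t\Big[\int_{(t,\zeta]}g\,d\varphi^0\Big]+C(\|g\|_\infty^2+r^n).\tag{3.4}$$

Put $\widetilde V=\varphi^0+\varphi\widetilde S$ and $\Phi=\int_{(t,\zeta]}(1-e^g)\,d\varphi^0$. At purchases and at sales alike, $\widetilde S\,d\varphi\le-e^gd\varphi^0$. As $\varphi$ and $\widetilde S$ are bounded up to $\zeta$, we obtain
$$E^{\widetilde Q}_t[\widetilde V_\zeta-\widetilde V_t]\le E^{\widetilde Q}_t[\Phi].$$
These terms are integrable. Indeed, $N_\zeta-N_t$ has an exponential $P$-moment by (3.2), and $\widetilde Q$ has finite entropy.

Let $\mathcal H^\zeta$ be the relative entropy of $\widetilde Q$ with respect to $Q$, both restricted to $\mathcal F_\zeta$. The chain rule for entropy and (2.1) give
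$$\mathcal H^\zeta+E^{\widetilde Q}_t[\mathcal B_\zeta]=\mathcal B_t+E^{\widetilde Q}_t[\widetilde V_\zeta-\widetilde V_t].$$
On $A$ we have $\mathcal B_\zeta\ge-C$ by Lemma 3.1. On $A^c$ we have $\mathcal B_\zeta\ge\mathcal H_\zeta(\widetilde Q|Q)$ by Lemma 2.3 at time $t_1$.

Let $Q^*$ agree with $Q$ on $\mathcal F_\zeta$, and afterwards follow $Q$ on $A^c$ and $\widetilde Q$ on $A$. The preceding estimates and the Donsker–Varadhan inequality yield
$$\mathcal H_t(\widetilde Q|Q^*)\le\mathcal B_t+E^{\widetilde Q}_t[\Phi+C1_A]\le\mathcal B_t+\tfrac12\mathcal H_t(\widetilde Q|Q^*)+\tfrac12\log E^Q_t\big[e^{2\Phi+2C1_A}\big].$$
We have $|\Phi|\le C\|g\|_\infty(N_\zeta-N_t)$. For small $\eta_0$, (3.3) bounds the last term by
$$-E^Q_t\Big[\int_{(t,\zeta]}g\,d\varphi^0\Big]+C\|g\|_\infty^2+C\,Q[A|\mathcal F_t]^{1/2}.$$
Since $d(Q^*,Q)^2\le2Q[A|\mathcal F_t]$, the claim follows from (3.3) with exponent $2n$.

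*Step 2.* Put $b_r(s)=b((s-t)/r)$. By (2.5), $b_r=K\chi$ with $\chi=0$ on $[0,t]$ and $\|\chi\|_2\le Cr^{-2}$. Put $\xi=\int_t^T\chi\,dW$.

For $|y|\le\eta_0r^2$, let $\widetilde Q^y$ be the measure under which $\Theta_{y\chi}$ has law $\widetilde Q$. Then $(\widetilde Q^y,\,e^{-y}\widetilde S\circ\Theta_{y\chi})$ is a price system for $Se^{g-y(1-b_r)}$, starting at $e^{-y}\widetilde S_t$. Its entropy is bounded by (2.3), and
$$\mathcal H_t(\widetilde Q^y|P)\le\mathcal H_t(\widetilde Q|P)-y\,E^{\widetilde Q^y}_t[\xi].$$
By the Cauchy–Schwarz inequality and (2.4),
$$|y|\,\big|E^{\widetilde Q^y}_t[\xi]-E^Q_t[\xi]\big|\le C|y|r^{-2}d(\widetilde Q^y,Q)\le\tfrac14d(\widetilde Q^y,Q)^2+Cr^{-4}y^2 .$$
Put $m=E^Q_t[\int_{(t,\zeta]}(1-b_r)\,d\varphi^0-\xi]$. Applying (3.4) to the shifted system, we get
$$0\le\mathcal B_t+y(m-\varphi_t\widetilde S_t)+C(\|g\|_\infty+r^{-4}y^2+r^n).$$
The same inequality holds for $(Q,\widehat S)$, with $g=0$, $\mathcal B_t=0$ and $-y$ in place of $y$. Adding the two gives
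$$y\,\varphi_t(\widetilde S_t-\widehat S_t)\le\mathcal B_t+C(\|g\|_\infty+r^{-4}y^2+r^n).$$
This holds a.s. for all rational $y$ in the given range, and hence for all $y$ in it. Choose $y=c'r^4\varphi_t(\widetilde S_t-\widehat S_t)$ with a small constant $c'>0$. ∎

## 4 The proof of Theorem 1.3

Fix $R\ge1$ and $0<\varepsilon<\min(H/16,\,1-H)$. For small $h>0$ put
$$\eta=h^H,\qquad\ell=h^{1-\varepsilon},\qquad r=h^\varepsilon,\qquad a=r^3\sqrt\eta .$$
Fix $t_0\in[0,T-r]$. Proposition 6.2 provides a function $\psi$, vanishing before $t_0$, such that $g=K\psi$ satisfies
$$\begin{gathered}\|\psi\|_2\le C,\qquad\|\psi\|_{L^2[t_0+h,T]}\le Ch^4,\qquad|g|\le C\eta,\\ g=0\text{ outside }[t_0,t_0+\ell],\qquad g\le-\eta\text{ on }[t_0+2h,t_0+3h].\end{gathered}\tag{4.1}$$

Let $\Theta=\Theta_{\pm\psi}$ and $P'=P^{\pm\psi}$, for either sign. A prime on a process or a random variable denotes composition with $\Theta$, and we put $dQ'=Z'_T\,dP'$. The results of Sections 2 and 3 hold for the primed objects under $P'$. We have
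$$S'=Se^{\pm g},\qquad\varphi'_{t_0}=\varphi_{t_0},\qquad|\Gamma'-\Gamma|\le C_0,$$
the last by Proposition 6.1. Put $\Delta=\widehat S-\widehat S'$ and $\kappa=\kappa_{R+2+C_0}$.

Next we measure the activity that begins at $t_0$. If $\Sigma^\pm$ meets $[t_0,t_0+\ell]$, put
$$t^\pm=\inf\big(\Sigma^\pm\cap(t_0+\ell,T]\big)\wedge T .$$
Otherwise put $t^\pm=t_0+\ell$. Then $t^*=t^+\vee t^-$ is a stopping time. Define
$$J=[t_0\wedge\kappa,\ t^*\wedge\kappa],\qquad w=1\wedge\Big(|J|+N_{(t_0+\ell)\wedge\kappa}-N_{t_0\wedge\kappa}+\operatorname{osc}_J(\widehat S)^2\Big).$$

**Proposition 4.1.** *Let $\rho$ be a stopping time with values in $[t_0+2h,t_0+3h]$, and put $p=E^P_\rho[w+w']$. For all sufficiently small $h$,*
$$|\Delta_\rho|\le Cr\eta\qquad\text{on }\{\Gamma_\rho\le R,\ |\varphi_{t_0}|\ge1/R,\ p\le ra\}.$$

*Proof.* We work on this event and bound $\Delta_\rho$ from above. The lower bound follows by interchanging the primed and unprimed objects, since the sign of $g$ is not used.

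Let $D$ be the density process of $P'$. Define
$$\nu=\inf\{t\ge t_0:\ \varphi'^{\uparrow}_t-\varphi'^{\uparrow}_{t_0}+\varphi^\downarrow_t-\varphi^\downarrow_{t_0}>a\}.$$
If $\nu\le\rho$, then $w+w'\ge a$, which contradicts $p\le ra$. So $\nu>\rho$. Put
$$\tau=\inf\{t\ge\rho:\ \Delta_t\le h\ \text{ or }\ \Gamma_t\ge R+1\ \text{ or }\ |\log(D_t/D_\rho)|\ge h\}\wedge\nu\wedge(t_0+r).$$
Then $\tau\le\kappa\wedge\kappa'$. We may assume $\Delta_\rho>h$, because $h\le r\eta$. On $[\rho,\tau)$ we have
$$\Delta>h,\qquad\varphi'-\varphi\le a,\qquad\max(|\varphi|,|\varphi'|)\ge1/(2R).\tag{4.2}$$

On this interval the positions are bounded, and the primed purchases and unprimed sales are at most $a$. So both $N$ and $N'$ increase by at most $C$. By (3.2) and continuity, the processes $Z/Z_\rho$, $Z'/Z'_\rho$ and $D/D_\rho$ are bounded above and away from zero on $[\rho,\tau]$. Hence, *given $\mathcal F_\rho$, the measures $P,P',Q,Q'$ have bounded densities with respect to one another on $\mathcal F_\tau$.*

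*Step 1: pointwise estimates.* Put
$$\beta'=e'-e-\varphi\Delta,\qquad\beta=e-e'+\varphi'\Delta,\qquad\text{so that}\quad\beta+\beta'=(\varphi'-\varphi)\Delta .$$
The pair $(Q',\widehat S')$ is a price system for $Se^{\pm g}$. For $t\ge t_0+h$, while $\Gamma_t\le R+2$, its excess is $\beta'_t+O(h^4)$, by (2.3), (4.1) and Lemma 3.1. In the primed market, $(Q,\widehat S)$ likewise has excess $\beta_t+O(h^4)$.

Apply Proposition 3.3 in both markets at rational times, with a larger $R$ and with $n\ge4/\varepsilon$. By right-continuity, on $[\rho,\tau)$,
$$c\,r^4\varphi_t^2\Delta_t^2\le\beta'_t+C\eta_t,\qquad c\,r^4\varphi_t'^2\Delta_t^2\le\beta_t+C\eta_t,\tag{4.3}$$
where $\eta_t=\eta$ for $t<t_0+\ell$ and $\eta_t=h^4$ afterwards. Adding these inequalities and using (4.2), we obtain
$$\Delta_t\le Cr^{-4}(\varphi'_t-\varphi_t)^++Cr^{-2}\sqrt{\eta_t}.$$
Consequently,
$$0<\Delta\le Cr^{-2}\sqrt\eta,\qquad-C\eta\le\beta'\le a\Delta+C\eta\le C\eta\qquad\text{on }[\rho,\tau).\tag{4.4}$$
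Since $\Delta>h$ and $r^{-2}h^2=o(h)$, we also get
$$\varphi'>\varphi,\qquad\Delta\le Cr^{-4}a\qquad\text{on }[t_0+\ell,\tau).\tag{4.5}$$

We claim that
$$\tau\le t^*\vee(t^*)'.\tag{4.6}$$
Suppose that $\tau>t_0+\ell$. By (4.5), there is a primed purchase or an unprimed sale in $(t_0,t_0+\ell]$. On $(t_0+\ell,\tau)$ we have $S=S'$ and $\widehat S'<\widehat S$. By (2.1), this interval meets neither $(\Sigma^+)'$ nor $\Sigma^-$. This proves (4.6).

*Step 2: the drift of $\Delta$.* Let $\Lambda=\log(Z/(Z'D))$ be the logarithm of the density process of $Q$ with respect to $Q'$. By (2.1),
$$\Lambda=\beta'+\varphi\Delta+V'-V-\log D,$$
and therefore
$$d\Lambda=d(\beta'-\log D)+(\varphi'-\varphi)\,d\widehat S'+\Delta\,d\varphi .$$
Define a local $Q'$-martingale $M$, null at $\rho$, by
$$dM=d\Lambda+\tfrac12d\langle\Lambda\rangle-(\varphi'-\varphi)\,d\widehat S'.$$
The process
$$x_t=\beta'_t-\log(D_t/D_\rho)-\int_{(\rho,t]}\Delta\,d\varphi^\downarrow$$
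satisfies $dx=dM-\frac12d\langle\Lambda\rangle-\Delta\,d\varphi^\uparrow$. On $[\rho,\tau)$ it is thus $M$ minus an increasing process.

At an unprimed sale, $\Delta\le|S-S'|\le C\eta$. Together with (4.4), this gives $|x|\le C_1\eta$ on $[\rho,\tau)$ for a constant $C_1$. By Itô's formula,
$$d(C_1\eta-x)^2\ge-2(C_1\eta-x_-)\,dM+d\langle M\rangle .$$
Integrating over $(\rho,\tau)$ and localising, we find
$$E^{Q'}_\rho[\langle M\rangle_\tau]\le C\eta^2.$$

By Girsanov's theorem, $\Delta+\langle\widehat S',\Lambda\rangle$ is a local $Q$-martingale. Moreover,
$$d\langle\widehat S',\Lambda\rangle=(\varphi'-\varphi)\,d\langle\widehat S'\rangle+d\langle\widehat S',M\rangle .$$
Put $q=E^{Q'}_\rho[(\widehat S'_\tau-\widehat S'_\rho)^2]$. As $\widehat S'$ is bounded on $[\rho,\tau]$, this is the expected increase of $\langle\widehat S'\rangle$. The Kunita–Watanabe inequality and the equivalence of the measures give
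$$\Delta_\rho\le C\big(E^P_\rho[\Delta_\tau^+]+aq+\eta\sqrt q\,\big).\tag{4.7}$$

*Step 3: the three terms in (4.7).* If $\tau\le(t^*)'$, then $(\widehat S'_\tau-\widehat S'_\rho)^2\le Cw'$. Otherwise $\tau\le t^*$ by (4.6). Writing $\widehat S'=\widehat S-\Delta$ and using (4.4), we then bound the same square by $C(w+r^{-4}\eta)$. Since $\sqrt\eta\le r^8$,
$$q\le C(p+r^{-4}\eta)\le Cr^4\sqrt\eta,\qquad\text{so that}\quad aq+\eta\sqrt q\le Cr\eta .$$

For $\Delta_\tau^+$ we distinguish the reasons for stopping.

- If $\Delta_\tau\le h$, the contribution is at most $h$.
- The conditions on $\Gamma$ and $D$ cause stopping with conditional probability at most $Ch$. This follows from Proposition 6.1, and from (4.1) and Doob's inequality. As $\Delta_\tau\le C$, the contribution is at most $Ch$.
- If $\tau=\nu$, then $\tau\in(\Sigma^+)'\cup\Sigma^-$. Hence $\Delta_\tau\le|S_\tau-S'_\tau|\le C\eta\,1_{\{\tau\le t_0+\ell\}}$. On $\{\nu=\tau\le t_0+\ell\}$ we have $w+w'\ge a$. The contribution is at most $C\eta p/a\le Cr\eta$.
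- If $\tau=t_0+r$, then $\Delta_\tau\le Cr^{-4}a$ by (4.5), and $w+w'\ge r$ by (4.6). The contribution is at most $Cr^{-5}ap\le Cr^2\eta$.

Substituting these bounds in (4.7) completes the proof. ∎

Now let $t_0$ run through the points $t_i=ih\le T-r$, and attach the index $i$ to the objects defined above.

**Lemma 4.2.** $\sum_iE_P[w_i]\le Ch^{-\varepsilon}$.

*Proof.* A time $t$ lies in at most $\ell/h+1$ of the intervals $[t_i,t_i+\ell]$. If $t_i+\ell<t\le t_i^\pm$, then $\sup(\Sigma^\pm\cap[0,t))$ lies in $[t_i,t_i+\ell]$. So each $t$ belongs to at most $Ch^{-\varepsilon}$ of the intervals $[t_i,t_i^*]$.

On $\{\kappa=0\}$ all the $w_i$ vanish. Elsewhere $Z_\kappa/Z_0\ge c$ by (3.2). Using Doob's inequality for the bounded $Q$-martingale $\widehat S^\kappa$, we get
$$\sum_iE^P_0[w_i]\le C\sum_iE^Q_0[w_i]\le Ch^{-\varepsilon}\,E^Q_0\big[T+N_\kappa-N_0+\langle\widehat S\rangle_\kappa\big].$$
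The last expectation is bounded by Lemma 3.2. ∎

**Proof of Theorem 1.3.** Put $I_i=[t_i+2h,t_i+3h]$ and
$$A_i=\{\Gamma_T\le R,\ |\varphi_{t_i}|\ge1/R,\ \widehat S_t=S_t\text{ for some }t\in I_i\}.$$
Let $\rho$ be the first time in $I_i$ at which $\widehat S=S$, or the right endpoint of $I_i$ if there is none. Use the shift $+\psi$. On $A_i$, (4.1) gives
$$\Delta_\rho\ge S_\rho-S'_\rho\ge c\eta .$$
For small $h$, Proposition 4.1 therefore forces $E^P_\rho[w_i+w'_i]>ra$ on $A_i$.

Put $w_i^*=\sup_tE^P_t[w_i]$. The conditional laws of $P$ and $P'$ given $\mathcal F_\rho$ are within $Ch^4$ in total variation, and $E^{P'}_t[w'_i]=E^P_t[w_i]\circ\Theta_i$. Hence, for small $h$,
$$A_i\subseteq G_i\cup\Theta_i^{-1}(G_i),\qquad G_i=\{w_i^*\ge ra/3\}.$$
Since $\|\psi\|_2\le C$, the Cameron–Martin theorem and Hölder's inequality give $P[A_i]\le CP[G_i]^{1-\varepsilon}$. Doob's inequality and Lemma 4.2 give
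$$\sum_iP[G_i]\le Ch^{-\varepsilon}/(ra)=Ch^{-H/2-5\varepsilon}.$$
There are at most $T/h$ indices, so
$$\sum_iP[A_i]\le Ch^{-\varepsilon}\Big(\sum_iP[G_i]\Big)^{1-\varepsilon}\le Ch^{-H/2-6\varepsilon}.$$
The same estimate holds for the bid price. There we use the shift $-\psi$, which gives $-\Delta_\rho\ge c\eta$.

By the Borel–Cantelli lemma, a.s. at most $h^{-H/2-7\varepsilon}$ of these events occur for all small $h=2^{-j}$. On $\{\Gamma_T\le R\}$, the corresponding intervals $I_i$ cover the set
$$\big\{t\in[\tfrac1R,T-\tfrac1R]:\ \widehat S_t\in\{(1-\lambda)S_t,S_t\},\ |\varphi|\ge\tfrac1R\text{ on }[t-\tfrac1R,t)\big\}.$$
Letting $\varepsilon\downarrow0$, we see that this set has upper box dimension at most $H/2$. The union over $R\in\mathbb N$ gives the second assertion of the theorem.

By (2.1), the compact sets $\Sigma^+$ and $\Sigma^-$ are disjoint. So $[0,T]$ splits into finitely many intervals on each of which $\varphi$ is monotone. In each of them, $\{t:\varphi_{t-}=0\}$ is an interval whose interior does not meet $\Sigma$. Thus all but finitely many points of $\Sigma$ belong to the set just estimated. ∎

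## 5 The proof of Theorem 1.4

We first show that the investor does trade. Suppose that a.s. $\varphi=\varphi_0$ on $[0,T)$, and put $t=T/2$. Then $X-V_t=\varphi_0(\widehat S_T-\widehat S_t)$. From $E^P_t[Z_T/Z_t]=1$, (2.1) and Jensen's inequality, we obtain
$$e_t\le E^P_t[X-V_t]\le C|\varphi_0|\big(e^{f_t(t)}+e^{f_t(T)}\big).\tag{5.1}$$

On the other hand, $\widehat S$ is a positive $Q$-supermartingale in the spread. Hence $E^Q_t[\log S_T]\le f_t(t)-\log(1-\lambda)$. Since $\log S_T=f_t(T)+\int_t^Tk(T-u)\,dW_u$, (2.4) gives
$$f_t(T)-f_t(t)\le C\sqrt{1+e_t}.\tag{5.2}$$

As $\alpha\ne0$, the functions $k(t-\cdot)$ and $k(T-\cdot)$ are linearly independent on $(0,t)$. So, given $\mathcal F_0$, the Gaussian vector $(f_t(t),f_t(T))$ is non-degenerate. For every $j$, the event $\{f_t(t)\le-j,\ |f_t(T)|\le1\}$ therefore has positive conditional probability. Since $\varphi_0$ is $\mathcal F_0$-measurable, (5.1) and (5.2) contradict each other for large $j$.

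Now fix a path for which the conclusion of Theorem 1.3 holds. For every $\gamma>H/2$, the $\gamma$-dimensional Hausdorff measure of $\Sigma$ is zero. If $L$ is $\gamma$-Hölder on a compact interval, it gives mass at most $\mathrm{const}\cdot|I|^\gamma$ to each subinterval $I$. Covering $\Sigma$ proves (i).

By Tanaka's formula, the local time of an Itô process with locally bounded coefficients is locally Hölder continuous of every order below $\frac12$. The regulator $t\mapsto\sup_{s\le t}z_s^-$ of a path $z$ inherits the Hölder exponent of $z$. Since $H/2<\frac12$ and $|d\varphi|$ is carried by $\Sigma$, assertion (ii) follows from (i).

Finally, near any point of $\Sigma\cap(0,T)$ the function $\varphi$ is monotone and not constant. If it were Hölder continuous there of an order greater than $H/2$, the covering argument would give $|d\varphi|=0$ near that point. This contradiction proves (iii). ∎

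## 6 Appendix

We prove the two Gaussian facts used above.

**Proposition 6.1.** *The process $\Gamma$ is finite and continuous. For every $[0,T]$-valued stopping time $\rho$, every $0<r\le1$ and every $n$,*
$$P[\Gamma_{(\rho+r)\wedge T}\ge\Gamma_\rho+1\,|\,\mathcal F_\rho]\le Cr^n .$$
*Moreover, $|\Gamma\circ\Theta_\psi-\Gamma|\le C\|\psi\|_2$.*

*Proof.* Conditional expectation contracts $L^2$, so $f_t(s)-f_t(s')$ has variance at most $\sigma^2|s-s'|^{2H}$. The variance of $f_t(s)-f_{t'}(s)$ is at most $C|t-t'|^{2H\wedge1}$, by direct integration of $k^2$. Kolmogorov's criterion shows that $f$ is jointly Hölder continuous of order $2\gamma_0$, with a Hölder constant $\Xi$ having all moments. By interpolation,
$$\|f_t-f_{t'}\|_{C^{\gamma_0}}\le C\,\Xi\,|t-t'|^{\gamma_0}.$$
This gives finiteness and continuity.

Given $\mathcal F_\rho$, the field $f_{\rho+t}(s)-f_\rho(s)$ is a translate of $\int_0^{t\wedge s^+}k(s-u)\,dW_u$, by the strong Markov property of $W$. The same estimates apply to this field, and Markov's inequality gives the probability bound.

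The shift adds $\int_0^{t\wedge s}k(s-u)\psi(u)\,du$ to $f_t(s)$. By the Cauchy–Schwarz inequality, this function of $s$ has $C^H$-norm at most $C\|\psi\|_2$. ∎

**Proposition 6.2.** *For small $h$ there is a function $\psi$, vanishing before $t_0$, which satisfies (4.1).*

*Proof.* Choose an integer $n$ with $\varepsilon(n-1)\ge6$, and put
$$\chi=\sum_{j=0}^n(-1)^j\binom nj1_{[\frac j{n+1},\frac{j+1}{n+1}]},\qquad G=K\chi .$$
For $s>1$, the derivative $G^{(i)}(s)$ is an integrated $n$-th difference of $k^{(i)}$. It is therefore a fixed positive multiple of an average of $k^{(n+i)}$ over $[s-1,s]$. Hence $G$ is bounded, and $|G^{(i)}(s)|\le Cs^{\alpha-n-i}$ for $s\ge2$ and $i\le2$.

Because $0<|\alpha|<\frac12$, the function $k^{(n)}$ has no zero on $(0,\infty)$. This is where $H\ne\frac12$ enters the proof of Theorem 1.3. After multiplying $\chi$ by a constant, we may assume that $G\le-1$ on $[2,3]$.

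Put $\psi_0(u)=h^{-1/2}\chi((u-t_0)/h)$. This function is supported in $[t_0,t_0+h]$, has norm $\|\chi\|_2$, and satisfies
$$K\psi_0(s)=\eta\,G((s-t_0)/h).$$
The function $g_1(s)=K\psi_0(s)\,b((s-t_0)/\ell)$ vanishes for $s\le t_0+\ell/2$, and
$$\|g_1''\|_\infty\le C\ell^{-2}(h/\ell)^{n-1}\le Ch^4 .$$
By (2.5), $g_1=K\psi_1$, where $\psi_1$ vanishes before $t_0$ and $\|\psi_1\|_2\le Ch^4$. The function $\psi=\psi_0-\psi_1$ has all the required properties. ∎
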